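# Tight continuous variable entanglement criteria beyond the partial transpose

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal separability bound for every concave function of every linear marginal of the Husimi $Q$-distribution, for any number of modes and parties. The bound is set by Gaussian product states and follows from one determinant maximization. It implies the two-mode criteria of Gärttner, Haas and Noll and is strictly stronger whenever their scaling parameters are unbalanced. The criteria detect all entangled Gaussian states, including bound entangled ones. After weighting the data with a Gaussian window, they also detect all entangled pure states. For the standard pair of non-local variables, we show that heterodyne noise is the least noise for which Gaussian states are optimal.

*Introduction* — Entanglement between bosonic modes is a basic resource of optical and atomic quantum technologies, and it has to be certified from measured data. Heterodyne detection suits this task, as it samples the Husimi $Q$-distribution of all modes in one setting. This raises the question of how strongly linear combinations of the outcomes can be localized when the state is separable.

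Early criteria measured localization by variances [1–3] and later ones by entropies [4,5]. Gärttner, Haas and Noll (GHN) [6] obtained a bound for every concave function of a two-variable marginal of the two-mode $Q$-distribution. They combined the Lieb-Solovej theorem [7] with the positive partial transpose (PPT) criterion. Since then, Callus, Gärttner and Haas have expressed the PPT criterion through derivatives of phase space distributions [8], and Liu and Qiao have found a majorization criterion for radially binned homodyne data [9]. The criteria of Refs. [6,8,9] hold for all PPT states and therefore miss PPT bound entanglement. Such entanglement can be revealed by covariance matrices [10,11], realignment [12,13] or Gaussian witness operators [14], but these methods do not bound general concave functions.

Here, we find the optimal bound for all concave functions, all linear marginals and all partitions, without using the partial transpose. Two ingredients have precedents and are reproved below. A curvature bound for the full $Q$-distribution of separable operators was used by Shchukin and van Loock to study Gaussian states [15]. The passage from a bound on the Laplacian of a log-density to majorization goes back to Nicola and Tilli [16] and Kulikov [17], see also [18]. We show that the curvature bound survives arbitrary marginalization, and that a determinant maximization selects coordinates in which the two ingredients combine without loss.

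*Notation* — We set $\hbar=1$ and print quantum operators in bold. Densities on $\mathbb R^m$ are normalized with respect to $\mathrm Dz=\mathrm d^mz/(2\pi)^{m/2}$, and the Gaussian with covariance matrix $V$ is

$$G_V(z)=\frac1Z\,e^{-\frac12z^TV^{-1}z},\qquad Z=\sqrt{\det V}.\tag{1}$$

Throughout, $f:[0,\infty)\to\mathbb R$ is continuous and concave, with $f(0)=0$ and finite

$$I_f(Z)=\int\mathrm Dz\,f(G_V)=\frac{Z}{\Gamma(m/2)}\int_0^\infty\mathrm dx\,x^{m/2-1}f(e^{-x}/Z).\tag{2}$$

A shift of $x$ shows that finiteness does not depend on $Z$. Since $f(t)/t$ is non-increasing, $I_f$ is non-decreasing, and it is continuous by dominated convergence. It increases strictly if $f$ is strictly concave. We write $u\prec G_V$ if $\int\mathrm Dz\,f(u)\ge I_f(Z)$ for all $f$.

*Phase space distributions* — We consider $n$ modes shared among $M$ parties. A state $\boldsymbol\rho$ is separable if it lies in the trace-norm closed convex hull of the pure product states. Its Husimi distribution is $Q(\xi)=\langle\alpha|\boldsymbol\rho|\alpha\rangle$, with $\xi=(r_1,s_1,\dots,r_n,s_n)$ and $\alpha_k=(r_k+is_k)/\sqrt2$. We denote the symplectic form by $\Omega$ and its block for party $j$ by $\Omega_j$.

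A Gaussian $G_C$ is the Husimi distribution of a state if and only if the Wigner covariance $C-\mathbb 1/2$ obeys the uncertainty relation [10], i.e. $C\ge\Pi=(\mathbb 1-i\Omega)/2$. As $\Pi$ is a projector, this is equivalent to $\Pi C^{-1}\Pi\le\Pi$. Adding the complex conjugate, which acts on the orthogonal complement, gives the equivalent condition

$$C^{-1}+\Omega C^{-1}\Omega^T\le2\cdot\mathbb 1 .\tag{3}$$

To include Gaussian noise, whether from the detector or added on purpose, we may append $n_0\ge0$ independent standard normal variables to $\xi$. We keep the symbol $Q$ for the joint density on $\mathbb R^d$, where $d=2n+n_0$. General non-local variables are then

$$z=L\xi,\qquad L=(L_1,\dots,L_M,L_0),\tag{4}$$

where $L$ is any real $m\times d$ matrix of rank $m$. The block $L_j$ acts on party $j$, and $L_0$ acts on the noise. We call the density of $z$ the marginal $Q_L$.

The Fourier transform of $Q$ is the Wigner characteristic function times a Gaussian, so its modulus at wave vector $q$ is at most $e^{-|q|^2/4}$. That of $Q_L$ is at most $e^{-|L^Tq|^2/4}$. Hence both densities are smooth and vanish at infinity. Their derivatives are bounded and depend continuously on $\boldsymbol\rho$ in trace norm.

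*Entanglement criteria* — Let $\mathcal B$ be the linear space of real symmetric matrices $B=B_1\oplus\dots\oplus B_M\oplus0$ with $\Omega_jB_j\Omega_j^T=-B_j$. All these matrices are traceless. We define two sets of real symmetric matrices,

$$\mathcal C=\{X:\ X\ge B\text{ for some }B\in\mathcal B\},\qquad\mathcal K=\{K:\ \mathbb 1-L^TKL\in\mathcal C\}.\tag{5}$$

A sequence of traceless symmetric matrices that is bounded from above is bounded. Therefore $\mathcal C$ is a closed convex cone, and $\mathcal K$ is closed and convex.

We first show that every separable state satisfies, at every point and for every constant $c\in\mathbb R^d$,

$$\mathcal M_c[Q]\equiv(\nabla-c)(\nabla-c)^TQ+Q\,\mathbb 1\in\mathcal C.\tag{6}$$

For a pure product state, $Q=e^{-|\xi|^2/2}\prod_j|F_j|^2$, where $F_j$ is an entire function of the $\alpha_k^*$ of party $j$. Where $Q>0$, the function $\ln|F_j|^2$ is locally the real part of a holomorphic function. Its Hessian is thus the real part of a complex quadratic form, which changes sign when its argument is multiplied by $i$. This means $\nabla\nabla^T\ln Q=B-\mathbb 1$ with $B\in\mathcal B$. Hence $\mathcal M_c[Q]=Q\,(B+vv^T)\in\mathcal C$, where $v=\nabla\ln Q-c$. A zero of $Q$ is a minimum, so there $\mathcal M_c[Q]=\nabla\nabla^TQ\ge0$. As $\mathcal M_c[Q]$ is linear and continuous in $\boldsymbol\rho$, Eq. (6) extends to all separable states.

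To marginalize (6), take smooth, non-negative, compactly supported functions $\varphi$ on $\mathbb R^m$ and $\chi$ on $\mathbb R^d$, with $\chi=1$ near the origin. We multiply (6) by $\varphi(L\xi)\chi(\xi/\Lambda)$, integrate by parts and let $\Lambda\to\infty$. Dominated convergence gives $\int\mathrm D\xi\,Q\,\mathcal M_{-c}[\varphi\circ L]\in\mathcal C$. For $c=L^Tb$, the matrix $\mathcal M_{-c}[\varphi\circ L]$ depends on $\xi$ only through $z$. Integrating by parts in $z$ then yields

$$\int\mathrm Dz\,\varphi\,\Big\{L^T\big[(\nabla-b)(\nabla-b)^TQ_L\big]L+Q_L\mathbb 1\Big\}\in\mathcal C.\tag{7}$$

We let $\varphi$ concentrate at a point $z$ with $Q_L(z)>0$ and choose $b=\nabla\ln Q_L(z)$. The result is the curvature condition

$$K(z)\equiv-\nabla\nabla^T\ln Q_L(z)\in\mathcal K .\tag{8}$$

Next, we extract a scalar inequality from (8). The positive semidefinite part of $\mathcal K$ is compact, because (5) implies $\operatorname{Tr}(LL^TK)\le d$, and it contains $(LL^T)^{-1}>0$. By strict concavity of $\ln\det$, there is a unique maximizer

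$$K_*=\arg\max\{\det K:\ K>0,\ L^TKL+B\le\mathbb 1,\ B\in\mathcal B\}.\tag{9}$$

This convex program depends only on $L$ and the partition. We set $V_*=K_*^{-1}$ and $Z_*=\sqrt{\det V_*}$. For any $K\in\mathcal K$ and small $t>0$, the matrix $K_*+t(K-K_*)$ is feasible in (9), so the derivative of its log-determinant at $t=0$ cannot be positive. Thus

$$\operatorname{Tr}(V_*K)\le m\quad\text{for all }K\in\mathcal K.\tag{10}$$

By (8) and (10), the rescaled density $u(y)=Z_*Q_L(V_*^{1/2}y)$ obeys $\Delta\ln u\ge-m$ wherever $u>0$. Following [16,17], we compare its level sets with those of $\bar u=e^{-|y|^2/2}$. Let $\mu(t)=v_mR(t)^m$ be the volume of the bounded set $\{u>t\}$, where $v_m$ is the volume of the unit ball, and define $\bar\mu$ likewise for $\bar u$. By Sard's theorem, almost every $t\in(0,\max u)$ is a regular value. For almost every such $t$,

$$\big(mv_mR^{m-1}\big)^2\le\int_{u=t}\frac{\mathrm dS}{|\nabla u|}\int_{u=t}|\nabla u|\,\mathrm dS\le-\mu'(t)\,m\,t\,\mu(t).\tag{11}$$

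The first step uses the isoperimetric and Cauchy-Schwarz inequalities. The second uses the coarea formula and the divergence theorem in the form $\int_{u=t}|\nabla u|\,\mathrm dS=-t\int_{u>t}\Delta\ln u\,\mathrm d^my$.

Inequality (11) reads $-RR'\ge1/t$. Since $R$ is non-increasing, it follows that $g(t)=R(t)^2/2+\ln t$ is non-increasing on $(0,\max u)$. For $\bar u$, this function vanishes on $(0,1)$. If $\max u>1$, we would have $g\ge g(1)>0$ and hence $\mu>\bar\mu$ on $(0,1)$, which contradicts the normalization $\int\mu\,\mathrm dt=\int\bar\mu\,\mathrm dt$. Therefore $\max u\le1$.

Monotonicity of $g$ and normalization now give a $t_0>0$ such that $\mu\ge\bar\mu$ below $t_0$ and $\mu\le\bar\mu$ above it. For the concave function $\tilde f(t)=Z_*f(t/Z_*)$ with right derivative $\tilde f'$, we obtain

$$\int\mathrm d^my\,\big[\tilde f(u)-\tilde f(\bar u)\big]=\int_0^1\mathrm dt\,\big[\tilde f'(t)-\tilde f'(t_0)\big]\big[\mu(t)-\bar\mu(t)\big]\ge0,\tag{12}$$

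because the two brackets never have opposite signs. The value $+\infty$ is allowed. This proves $Q_L\prec G_{V_*}$.

It remains to show that the bound cannot be improved. Choose $B_*\in\mathcal B$ with $L^TK_*L+B_*\le\mathbb 1$. For $0<t<1$ we have $\mathbb 1-tB_*\ge(1-t)\mathbb 1+tL^TK_*L>0$. The matrix $C_t=(\mathbb 1-tB_*)^{-1}$ is block diagonal, equals $\mathbb 1$ on the noise variables and satisfies (3) on the modes. It therefore describes a Gaussian product state. From $C_t^{-1}\ge tL^TK_*L$ we get $LC_tL^T\le V_*/t$. Conversely, (8) gives $(LCL^T)^{-1}\in\mathcal K$ for every Gaussian product state $G_C$. Letting $t\to1$, we conclude that

$$\det V_*=\inf\big\{\det(LCL^T):\ G_C\text{ describes a Gaussian product state}\big\}.\tag{13}$$

In terms of the witness

$$\mathcal W_{f,L}=\int\mathrm Dz\,\big[f(Q_L)-f(G_{V_*})\big],\tag{14}$$

Eqs. (12) and (13) and the continuity of $I_f$ establish our **main result**: for every partition, every $L$ and every $f$,

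$$\boldsymbol\rho\text{ separable}\ \Rightarrow\ \mathcal W_{f,L}\ge0,\qquad\inf_{\boldsymbol\rho\text{ separable}}\mathcal W_{f,L}=0.\tag{15}$$

Concavity of $f$ gives two extensions. First, averaging $Q_L$ over tiles can only increase $\mathcal W_{f,L}$, so the criteria remain valid for discretized data, as in [6]. Second, a mixture of states that are separable with respect to different partitions obeys $\int\mathrm Dz\,f(Q_L)\ge I_f(\min Z_*)$, where the minimum runs over these partitions. This bound is again tight. Taking all bipartitions gives optimal criteria for genuine multipartite entanglement.

*Pairs of non-local variables* — For $m=2$ the bound has a closed form. We define $\omega_j=(L_j\Omega_jL_j^T)_{12}$ and $\Sigma=\frac12\sum_{j=1}^ML_jL_j^T+L_0L_0^T$. A product state with local Wigner covariances $\gamma_j$ has $LCL^T=\Sigma+\sum_jL_j\gamma_jL_j^T$, and the uncertainty relation gives $\det(L_j\gamma_jL_j^T)\ge\omega_j^2/4$. By Minkowski's inequality, $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices.

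All these inequalities are saturated if $L_j\gamma_jL_j^T=|\omega_j|\Sigma/(2\sqrt{\det\Sigma})$. For $\omega_j\ne0$, this is a squeezed vacuum of the mode defined by the two rows of $L_j$. For $\omega_j=0$, it is approached by squeezing two commuting quadratures. Hence (13) gives

$$Z_*=\sqrt{\det\Sigma}+\frac12\sum_{j=1}^M|\omega_j|.\tag{16}$$

GHN consider $z=(a_1r_1\pm a_2r_2,\ b_1s_1\mp b_2s_2)$ with $a_j,b_j\ge0$, up to local rotations, which leave (16) unchanged. Under the constraint $a_1b_1=a_2b_2$, they prove the bound $I_f(Z_{\rm GHN})$ with $Z_{\rm GHN}=a_1b_1+a_2b_2$. Without this constraint, we find

$$Z_*=\frac12\left[Z_{\rm GHN}+\sqrt{Z_{\rm GHN}^2+(a_1b_2-a_2b_1)^2}\right].\tag{17}$$

Thus (15) implies the GHN criteria. It is strictly stronger for every strictly concave $f$ unless $a_1b_2=a_2b_1$, and the ratio $Z_*/Z_{\rm GHN}$ can be arbitrarily large.

As a multipartite example, take the variables $r_1-(r_2+r_3)/\sqrt2$ and $s_1+(s_2+s_3)/\sqrt2$ of van Loock and Furusawa [19]. Equation (16) gives the optimal bound $I_f(2)$ for fully separable states and $I_f(3/2)$ for biseparable states.

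*Entropic criteria* — Choosing $f(t)=t^\beta$ for $0<\beta<1$ and $f(t)=-t^\beta$ for $\beta>1$ gives tight bounds on the Rényi-Wehrl entropies of separable states,

$$S_\beta(Q_L)=\frac{1}{1-\beta}\ln\int\mathrm Dz\,Q_L^\beta\ \ge\ \frac m2\,\frac{\ln\beta}{\beta-1}+\ln Z_* .\tag{18}$$

For $f(t)=-t\ln t$ we obtain the Wehrl criteria $S_1(Q_L)\ge m/2+\ln Z_*$.

*Second moment criteria* — If $Q_L$ has covariance $V$, then $S_1(Q_L)\le m/2+\frac12\ln\det V$. The Wehrl criteria therefore imply

$$\det V\ge\det V_*.\tag{19}$$

By (2), a Gaussian state that violates (19) violates (15) for every strictly concave $f$.

These criteria detect all entangled Gaussian states. Let $\mathcal S$ be the closed convex set of $2n\times2n$ matrices that dominate the Husimi covariance of some Gaussian product state. Gaussian states with covariance in $\mathcal S$ are mixtures of displaced product states and hence separable [10].

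Consider any state with finite Husimi covariance $C\notin\mathcal S$. As in [11], a separating hyperplane gives $H\ge0$ with $\operatorname{Tr}(HC)<h=\inf_{C'\in\mathcal S}\operatorname{Tr}(HC')$. After adding a small multiple of $\mathbb 1$, we may assume $H>0$. We choose $(L_1,\dots,L_M)=\mathbb 1$ and $L_0=\sqrt\kappa\,H^{-1/2}$, so that $V=C+\kappa H^{-1}$. Since $HC$ and $HC'$ have positive eigenvalues, we find with (13)

$$\frac{\det V}{\det(\kappa H^{-1})}\le e^{\operatorname{Tr}(HC)/\kappa},\qquad\frac{\det V_*}{\det(\kappa H^{-1})}\ge\inf_{C'\in\mathcal S}\det\Big(\mathbb 1+\frac{HC'}\kappa\Big)\ge1+\frac h\kappa .\tag{20}$$

Hence (19) is violated for large $\kappa$.

*Example states* — Bound entanglement can also be detected without added noise. We arrange $n=3$ or $n=4$ modes on a ring and take

$$z_k=r_k-e_ks_{k+1},\qquad k=1,\dots,n,\tag{21}$$

with indices modulo $n$, $e_n=-1$ and all other $e_k=1$. For $n=3$, each mode is a party. For $n=4$, the two parties hold the modes $\{1,3\}$ and $\{2,4\}$.

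We have $LL^T=2\cdot\mathbb 1$ and $L^TL=\mathbb 1-X$, where the signed permutation matrix $X$ links $r_k$ and $s_{k+1}$ with weight $e_k$. Neighboring modes belong to different parties, so $\operatorname{Tr}(L^TLB)=0$ for all $B\in\mathcal B$. Tracing the constraint in (9) against $L^TL$ gives $\operatorname{Tr}K\le n/2$ and hence $\det K\le2^{-n}$. The feasible matrix $(LL^T)^{-1}$ attains this value, so $V_*=2\cdot\mathbb 1$.

Now let $Q=G_C$ with $C^{-1}=\nu\mathbb 1-\lambda X$ and $\nu>\lambda>0$. From $XL^T=-L^T$ we get $V=2\cdot\mathbb 1/(\nu+\lambda)$, which violates (19) if $\nu+\lambda>1$.

Positivity of a partial transpose amounts to (3) with $\Omega$ replaced by $\Omega_\sigma$, whose block for mode $k$ carries a sign $\sigma_k$ that is negative for the transposed modes [2]. The matrix $\Omega_\sigma X\Omega_\sigma^T$ links $s_k$ and $r_{k+1}$ with weight $-e_k\sigma_k\sigma_{k+1}$. Thus $X+\Omega_\sigma X\Omega_\sigma^T$ is the signed adjacency matrix of one cycle of length $\ell=6$ for $n=3$, and of two cycles of length $\ell=4$ for $n=4$.

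The product of the weights along a cycle is $-1$ for $n=3$. For $n=4$ it is $-\sigma_1\sigma_2\sigma_3\sigma_4$, which equals $-1$ when whole parties are transposed. The eigenvalues are therefore $2\cos[(2l+1)\pi/\ell]$ with integer $l$. It follows that for

$$\nu+\lambda\cos(\pi/\ell)\le1<\nu+\lambda\tag{22}$$

the state is physical and PPT with respect to every party, yet it violates (15) for every strictly concave $f$. Gaussian bound entanglement with these mode numbers was first found in [10,20].

For a non-Gaussian example, take $n=4$, $\nu=0.6$ and $\lambda=0.56$, which satisfy (22). We admix, with weight $1/4$, a product of thermal states with mean occupation $2$. The mixture is PPT, so it passes all criteria of Refs. [6,8,9]. Its Wigner covariance is at least $\frac58\mathbb 1$ and hence belongs to a separable Gaussian state, so it also passes all second moment criteria. Nevertheless,

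$$Q_L(0)\ge\frac34\cdot\frac{1.16^2}{4}>\frac14=\max G_{V_*},\tag{23}$$

and $f(t)=\min(t,1/4)$ certifies its entanglement.

*Windowed distributions* — The same data yield further criteria when the samples are weighted with a Gaussian window. For a matrix $A\ge0$ and any center $z_A$, we define the normalized density

$$Q_L^A(z)\propto Q_L(z)\,e^{-\frac12(z-z_A)^TA(z-z_A)}.\tag{24}$$

If (8) holds, then $-\nabla\nabla^T\ln Q_L^A$ lies in the closed convex set $\mathcal K+A$, whose positive semidefinite part is again compact. Let $K_A$ maximize the determinant on this part. The steps (10)–(12) apply unchanged, so that (8), and in particular separability, implies

$$Q_L^A\prec G_{K_A^{-1}}.\tag{25}$$

For $A=\kappa K_*$, Eq. (10) and the inequality of arithmetic and geometric means give $K_A=(1+\kappa)K_*$.

The family (25) is in fact equivalent to (8), although it involves no derivatives of the data. Suppose that $K(z_0)\notin\mathcal K$ at a point with $Q_L(z_0)>0$. Then some symmetric $P$ satisfies $\operatorname{Tr}[PK(z_0)]>h_P=\sup_{K\in\mathcal K}\operatorname{Tr}(PK)$. We have $P\ge0$, because subtracting a positive matrix never leads out of $\mathcal K$. By (10), we may add a small multiple of $V_*$ and assume $P>0$.

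We choose $A=\kappa P^{-1}$ and $z_A=z_0-A^{-1}b$, where $b=\nabla\ln Q_L(z_0)$. Taylor's theorem gives

$$\frac{\sqrt{\det A}}{Q_L^A(z_0)}=\int\mathrm Dy\,G_{P/\kappa}(y)\,e^{-b^Ty}\,\frac{Q_L(z_0+y)}{Q_L(z_0)}=1-\frac{\operatorname{Tr}[PK(z_0)]}{2\kappa}+O(\kappa^{-3/2}).\tag{26}$$

On the other hand, concavity of $\ln\det$ gives $\det K_A\le e^{h_P/\kappa}\det A$. For large $\kappa$, the value $Q_L^A(z_0)$ thus exceeds the peak $\sqrt{\det K_A}$ of the Gaussian, and (25) fails for $f(t)=\min(t,\sqrt{\det K_A})$.

As a first consequence, (25) with $L=\mathbb 1$ and $n_0=0$ detects every entangled pure state. For $Q=e^{-|\xi|^2/2}|F|^2$, the matrix $\mathbb 1-K(\xi)=\nabla\nabla^T\ln|F|^2$ is traceless. A traceless element of $\mathcal C$ lies in $\mathcal B$ and is block diagonal. If (8) holds, all mixed derivatives of $\ln F$ between different parties therefore vanish where $F\neq0$. Then $F$ factorizes locally, and by analytic continuation everywhere, so the state is a product.

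As a second consequence, the marginal of the standard pair $z=(r_1-r_2,s_1+s_2)$ alone reveals all NOON states $c_1|N,0\rangle+c_2|0,N\rangle$ with $N\ge1$ and $c_1c_2\ne0$. NOON states escape the earlier mixed-state criteria based on these variables [6,8]. We set $w=(\alpha_1-\alpha_2^*)/\sqrt2=|w|e^{i\theta}$ and integrate out $\alpha_1+\alpha_2^*$. This gives $Q_L\propto p(w)e^{-|w|^2}$, where $p$ is a polynomial whose part of highest degree is proportional to

$$|c_1w^{*N}+c_2(-w)^N|^2=|w|^{2N}\big[1+2|c_1c_2|\cos(2N\theta+\theta_0)\big]\tag{27}$$

for some phase $\theta_0$. Here $V_*=2\cdot\mathbb 1$, since the vacuum attains (17), so (8) and (10) require $\Delta_w\ln p\ge0$. However, along a ray on which the cosine equals one,

$$\lim_{|w|\to\infty}|w|^2\Delta_w\ln p=-\frac{8N^2|c_1c_2|}{1+2|c_1c_2|}<0 .\tag{28}$$

Loss with transmissivity $T$ in both modes multiplies (27) by $T^N$ and adds only terms of lower degree. Detection therefore persists for every $T>0$.

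*Smoothed distributions* — Finally, we ask whether the noise of heterodyne detection is needed. The operators behind $z=(r_1-r_2,s_1+s_2)$ commute and have a joint distribution $W_0$. Let $W_\eta$ be its convolution with Gaussian noise of variance $\eta$ per variable, so that heterodyne detection measures $W_1$. The argument leading to (16) shows that the vacuum is an optimal Gaussian product state for every $\eta\ge0$. We claim that

$$W_\eta\prec G_{(1+\eta)\mathbb 1}\ \text{ for all separable states}\quad\Longleftrightarrow\quad\eta\ge1 .\tag{29}$$

For $\eta\ge1$, the majorization is (15) with $L_0=\sqrt{\eta-1}\,\mathbb 1$. Its failure at $\eta=0$ is due to Gröchenig and Nicola [21].

To cover all $\eta<1$, we use the product state $|\phi\rangle|\phi\rangle$ with $|\phi\rangle\propto|0\rangle+\epsilon|N\rangle$, real $\epsilon$ and even $N$. Perturbed vacua of this form also underlie the single-mode counterexamples of [9]. In terms of $\zeta=(z_1+iz_2)/\sqrt2$, the displacement operator $\boldsymbol D$ and the Laguerre polynomial $\mathcal L_N$, we have

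$$W_0=|\langle\phi|\boldsymbol D^\dagger(\zeta)|\phi\rangle|^2=\frac{e^{-|\zeta|^2}}{(1+\epsilon^2)^2}\Big[1+\frac{2\epsilon\operatorname{Re}\zeta^N}{\sqrt{N!}}+\epsilon^2\mathcal L_N(|\zeta|^2)\Big]^2 .\tag{30}$$

We add the noise, multiply the outcome by $\sqrt\tau$ with $\tau=1/(1+\eta)$, and call the result $w=\sqrt x\,e^{i\theta}$. This replaces the polynomial multiplying $e^{-|\zeta|^2}$ by its average over $\zeta=\sqrt\tau\,w+\sqrt{1-\tau}\,w'$, where $w'$ is a standard complex Gaussian. In particular, $\zeta^k\to\tau^{k/2}w^k$ and $|\zeta|^{2k}\to\tau^k(x^k+k^2\eta x^{k-1}+\dots)$.

With respect to $\mathrm dx\,\mathrm d\theta/2\pi$, the density of $w$ takes the form $u=e^{-x}[1+\epsilon p_1+\epsilon^2p_2+O(\epsilon^3)]$. Using $N!\,\mathcal L_N(x)=x^N-N^2x^{N-1}+\dots$ and writing $\langle\cdot\rangle$ for the angular average, we find

$$p_1=\frac{4(\tau x)^{N/2}}{\sqrt{N!}}\cos N\theta,\qquad\langle p_2\rangle=\frac{2\tau^N}{N!}\big[2x^N-N^2(1-\eta)x^{N-1}+\dots\big].\tag{31}$$

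For $x_0>0$ and small $\epsilon$, the region $E=\{x\le x_0+\epsilon p_1(x_0,\theta)\}$ has measure $x_0$. Expanding in $\epsilon$, the probability outside $E$ is $e^{-x_0}[1+\epsilon^2J(x_0)+O(\epsilon^3)]$, where

$$\begin{aligned}J(x_0)&=e^{x_0}\int_{x_0}^\infty\mathrm dx\,e^{-x}\langle p_2\rangle-\frac12\big\langle p_1(x_0,\theta)^2\big\rangle\\&=\frac{2\tau^N}{(N-1)!}\big[2-N(1-\eta)\big]x_0^{N-1}+O(x_0^{N-2}).\end{aligned}\tag{32}$$

We choose first an even $N>2/(1-\eta)$, then $x_0$ so large that $J(x_0)<0$, and then a sufficiently small $\epsilon\neq0$. The probability outside $E$ is then less than $e^{-x_0}$. For $f(t)=\min(t,e^{-x_0})$, the integral of $f(u)$ is consequently smaller than $(x_0+1)e^{-x_0}$, which is the vacuum value. This proves (29).

*Conclusions and Outlook* — Among separable states, Gaussian product states set the limit to the localization of every linear marginal of the Husimi $Q$-distribution, as measured by any concave function. The resulting criteria tighten those of GHN, extend them to arbitrary partitions and reach entanglement that the partial transpose cannot reveal. They are necessary and sufficient for Gaussian states and, with windows, for pure states. We make no such claim for general mixed states. Narrow windows and strong added noise also reduce the statistical significance of a violation, a cost that we have not quantified. Natural next steps are to optimize $f$, $L$ and the window for a fixed number of samples, and to turn violations into tight bounds on entanglement measures.
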